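\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\HF}{\mathcal H_F}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\allowdisplaybreaks

\title{The Causal Structure of Almost Commutative Geometries\\
with an Arbitrary Internal Space}
\author{Claude}
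\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the causal order of Franco and Eckstein on the product of any
even-dimensional globally hyperbolic spin manifold with any finite spectral
triple. Two localised states are causally related exactly when their base points
are, and the maximal proper time between these points is at least a transit time
that depends only on the finite triple. For the algebra $M_N(\C)$, a pure state
$\xi$ can become $\varphi$ within proper time $T$ if and only if
$\varphi=f(D_F)\xi$ for an entire function $f$ of exponential type at most $T$
that is bounded by one on the real line. For arbitrary states, gauge fields and
Higgs fields, we characterise the order by positive currents and, between two
time slices, by solutions of the Dirac equation.
\end{abstract}

\noindent\emph{Key words:} almost commutative geometry; causal order;
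entire functions of exponential type

\noindent\emph{Mathematics Subject Classification:} 58B34; 53C50; 30D15

\section{Introduction}

In Connes' noncommutative geometry \cite{C94} a space is encoded by an algebra
and a Dirac operator, and points are replaced by states. In Lorentzian signature
the same data carry a causal structure. Franco and Eckstein \cite{FE13} used the
Dirac operator to single out a cone of causal elements, and ordered the states by
their values on this cone. On a globally hyperbolic manifold this gives back the
usual causal relation between events.

The first noncommutative examples are the almost commutative geometries, that is,
products of a space-time with a finite spectral triple $(\A_F,\HF,D_F)$. To our
knowledge their causal order has been computed in two cases (see the review
\cite{Frev}). The main theorem of \cite{FE14} treats the Minkowski plane with
$\A_F=M_2(\C)$ and $D_F=\diag(d_1,d_2)$. There a pure state can only move along a
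parallel of the Bloch sphere, by an angle of at most $|d_1-d_2|$ per unit of
proper time. The algebra $\C\oplus\C$ acting on $\C^2$ is treated in
\cite{FE15}, on curved space-times of dimension $2$ or $4$ and with scalar and
vector fields; see also \cite{EFM}. Both proofs rest on computations with
explicit matrices. The paper \cite{FE14} asks what happens in higher dimensions
and for other algebras, and whether causal disconnection always corresponds to
infinite Connes distance. It leaves aside the states that are spread over
space-time.

In this paper we address all these questions. To each finite spectral triple we
attach a metric $T_F$ on its states, with values in $[0,\infty]$, called the
transit time. Let $\omega_{p,\rho}$ be the state localised at the event $p$ with
internal state $\rho$, and let $\tau$ be the Lorentzian distance. Our main
result, Theorem~\ref{thm:main}, states that on every even-dimensional globally
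hyperbolic spin manifold
\[
\omega_{p,\rho}\preceq\omega_{q,\sigma}
\quad\Longleftrightarrow\quad
p\preceq q\ \text{ and }\ \tau(p,q)\ge T_F(\rho,\sigma).
\]
The transit time is finite exactly when Connes' distance is
(Theorem~\ref{thm:finite}). For $\A_F=M_N(\C)$ and any $D_F$, it is the least
exponential type for which an explicit interpolation problem is solvable
(Theorem~\ref{thm:matrix}). For pure states the criterion becomes
\[
p\preceq q\quad\text{and}\quad \varphi=f(D_F)\xi
\quad\text{for an entire $f$ with }|f(z)|\le e^{\tau(p,q)|\Im z|}.
\]
Finally, we characterise the order on all states, with arbitrary gauge and Higgs
fields, by the existence of a positive current (Theorem~\ref{thm:current}).
Between two time slices it is the closure of the Dirac evolution with potentials
commuting with the algebra (Theorem~\ref{thm:dirac}).

Several ideas come from elsewhere. We rely on Minguzzi's smooth Lorentzian
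distance formula \cite{Min1,Min2}, and we treat the chirality as an extra gamma
matrix as in \cite{Fdist}. In the commutative case, the order between measures
was described by couplings in \cite{EM1} and by a continuity equation in
\cite{Mil}, and Dirac wave packets were shown to evolve causally in \cite{EM2}.
Our internal problem is a relative of quantum state conversion, in which the
inequality between Connes' distance and $T_F$ corresponds to the adversary bound
\cite{BY,BR,Lan}. The factorisation used in Proposition~\ref{prop:matsuf} is the
one behind quantum signal processing \cite{Haah,LC}.

Section~\ref{sec:general} sets up the framework and introduces currents.
Section~\ref{sec:product} is devoted to product geometries, first with a general
finite part (Section~\ref{sec:local}) and then with a matrix algebra
(Section~\ref{sec:matrix}). Section~\ref{sec:nonlocal} deals with non-localised
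states. A smoothing lemma is proved in the Appendix.

\section{Almost commutative space-times and causal currents}\label{sec:general}

Let $(\M,g)$ be a globally hyperbolic spin manifold of even dimension $n$ and
signature $(-,+,\dots,+)$, with spinor bundle $S$. We fix a smooth Cauchy
temporal function $t$ such that $\M=\R\times\Sigma$ and
$g=-\Lambda^2dt^2+g_t$ \cite{BS}, and we put $\Sigma_s=\{t=s\}$. Orthonormal
frames always have $e_0=\Lambda^{-1}\partial_t$. For a causal vector $u$ we write
$|u|=\sqrt{-g(u,u)}$. A smooth function $f$ is \emph{steep} if $df$ is positive
on future directed causal vectors and $g^{-1}(df,df)\le-1$.

\begin{theorem}[Minguzzi \cite{Min1,Min2}]\label{thm:min}
In a globally hyperbolic space-time, $p\preceq q$ if and only if $f(p)\le f(q)$
for all steep $f$. In that case $\tau(p,q)$ is the infimum of $f(q)-f(p)$ over
all steep $f$.
\end{theorem}

Let $\HF$ be a finite-dimensional Hilbert space and $\A_F\subset\End(\HF)$ a
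unital $*$-subalgebra. The algebra of the geometry is
$\A=C_c^\infty(\M,\A_F)$, and the Dirac operator is
\[
D=-i\gamma^\mu\big(\nabla^S_{e_\mu}+iA(e_\mu)\big)+\gamma_\M\otimes\Phi .
\]
The gauge field $A$ is a smooth one-form with Hermitian values in $\End(\HF)$
such that $[A,\A_F]\subset\A_F$, as is the case for inner fluctuations. The Higgs
field $\Phi$ is a smooth function with Hermitian values; continuity is enough
until Section~\ref{sec:nonlocal}. The product geometry of \cite{FE14} has $A=0$
and $\Phi=D_F$. As in that paper, $\gamma^0$ is anti-Hermitian, the other gamma
matrices and the chirality $\gamma_\M$ are Hermitian, and the fundamental
symmetry is $\mathcal J=i\gamma^0$.

Put $\DD=-\mathcal JD$, $\alpha^\mu=-\gamma^0\gamma^\mu$ and
$\beta=-\gamma^0\gamma_\M$. Then $\alpha^0=1$, while
$\alpha^1,\dots,\alpha^{n-1},\beta$ are anticommuting Hermitian involutions. For
a smooth $\A_F$-valued function $a$ we have
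\begin{equation}\label{eq:L}
La:=[\DD,a]=\sum_{\mu=0}^{n-1}\alpha^\mu\otimes\nabla_{e_\mu}a
+\beta\otimes i[\Phi,a],\qquad \nabla a=da+i[A,a].
\end{equation}
For a real covector $\zeta$ let $\alpha(\zeta)=\sum\zeta(e_\mu)\alpha^\mu$. If
$m$ is real, the eigenvalues of $\alpha(\zeta)+m\beta$ are
\begin{equation}\label{eq:eig}
\zeta(e_0)\pm\Big(m^2+\sum_{j\ge1}\zeta(e_j)^2\Big)^{1/2}.
\end{equation}

We identify a state $\rho$ on $\A_F$ with the density matrix in $\A_F$ such that
$\rho(a)=\Tr\rho a$. A state on $\A$ is a positive $\A_F$-valued measure on $\M$
of total trace one, so it can be evaluated on all bounded continuous functions.
The \emph{localised} states are $\omega_{p,\rho}(a)=\rho(a(p))$. They include all
the pure states.

\begin{definition}[cf.\ \cite{FE13,FE14}]
A smooth Hermitian function $a\colon\M\to\A_F$ is \emph{causal} if $La\ge0$ at
every point. For states $\omega,\eta$ on $\A$ we write $\omega\preceq\eta$ if
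$\omega(a)\le\eta(a)$ for all bounded causal $a$.
\end{definition}

In \cite{FE14} the causal elements are taken from a preferred unitisation of
$\A$. Theorem~\ref{thm:current} will show that this makes no difference, for any
unitisation by bounded smooth functions that contains
\[
\widetilde\A_0=\A+\{\theta(t)\,1:\ \theta'\in C_c^\infty(\R)\}.
\]
The unitisation chosen in \cite{FE14} does contain $\widetilde\A_0$.

\begin{lemma}\label{lem:sep}
Let $K,B\subset\M$ be compact with $B\cap J^-(K)=\emptyset$. There is a bounded
scalar causal function $f\ge0$ such that $f=0$ on $K$, $f\ge1$ on $B$, and $Lf$
is positive definite wherever $f>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:eig}, the class of bounded scalar causal functions $f\ge0$ with
$Lf>0$ on $\{f>0\}$ is stable under sums and products. Let $x\in K$ and $y\in B$.
Theorem~\ref{thm:min} gives a steep function that is larger at $y$ than at $x$.
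Composing it with a suitable non-decreasing function, we get a member of the
class that vanishes near $x$ and is positive at $y$. Take a product over a finite
cover of $K$, then a sum over a finite cover of $B$, and rescale.
\end{proof}

Fix a smooth non-decreasing function $\theta_0$, equal to $0$ on $(-\infty,0]$
and to $1$ on $[1,\infty)$, and put $u_k=\theta_0(t+k)$.

\begin{definition}
A \emph{current} from $\omega$ to $\eta$ is a Radon measure $R$ on $\M$, with
values in the positive semi-definite endomorphisms of $S\otimes\HF$, such that
\begin{gather}
\int\Tr(La\,dR)=\eta(a)-\omega(a)\qquad\text{for all }a\in\A,\label{eq:cons}\\
\lim_{k\to\infty}\int\Tr(Lu_k\,dR)=0.\label{eq:noflux}
\end{gather}
\end{definition}

The first condition is a continuity equation with source $\omega$ and sink
$\eta$. The second says that nothing comes in from past infinity.

\begin{theorem}\label{thm:current}
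For any two states $\omega,\eta$ on $\A$, the following are equivalent:
\begin{enumerate}[$(a)$]\itemsep=0pt
\item $\omega(a)\le\eta(a)$ for all causal $a\in\widetilde\A_0$;
\item there is a current from $\omega$ to $\eta$;
\item $\omega\preceq\eta$.
\end{enumerate}
Moreover, every current satisfies \eqref{eq:cons} for all bounded causal $a$.
\end{theorem}

\begin{proof}
Clearly $(c)$ implies $(a)$. Assume $(a)$. Let
$W_0=\{La:a=a^*\in\widetilde\A_0\}$. Let $W$ be the sum of $W_0$ and the space of
compactly supported continuous Hermitian sections of $\End(S\otimes\HF)$, ordered
pointwise. The functional $\ell(La)=\eta(a)-\omega(a)$ is well defined on $W_0$,
since $La=0$ makes both $\pm a$ causal, and it is positive. As
$L\theta(t)=\Lambda^{-1}\theta'(t)$, every element of $W$ is dominated by an
element of $W_0$. By the M.~Riesz extension theorem, $\ell$ extends to a positive
functional on $W$. On compactly supported sections this functional is given by a
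positive Radon measure $R$, which satisfies \eqref{eq:cons}. For any compactly
supported continuous $0\le\chi\le1$,
\[
\int\chi\Tr(Lu_k\,dR)\le\ell(Lu_k)=\eta(u_k)-\omega(u_k).
\]
The right-hand side tends to $0$, so \eqref{eq:noflux} holds. This proves $(b)$.

Assume $(b)$. We first construct cut-off functions. Exhaust $\M$ by compact sets
$K_k\subset\{t\ge1-k\}$. The set $J^-(K_k)\cap\{t\ge-k\}$ is compact; let $U$ be
a relatively compact open neighbourhood of it. Apply Lemma~\ref{lem:sep} to $K_k$
and $B=\partial U\cap\{t\ge-k\}$, and set $\chi_k=1-\theta_0(2f)$ on $U$ and
$\chi_k=0$ elsewhere. Near $\{t\ge-k\}$ this function is smooth and
$L\chi_k\le0$. Hence $\psi_k=u_k\chi_k$ belongs to $C_c^\infty(\M)$, equals $1$
on $K_k$, and
\[
L\psi_k=Y_k^+-Y_k^-,\qquad Y_k^+=\chi_kLu_k\ge0,\qquad Y_k^-=-u_kL\chi_k\ge0 .
\]
By \eqref{eq:noflux}, $\int\Tr(Y_k^+dR)\to0$. By \eqref{eq:cons},
$\int\Tr(L\psi_k\,dR)=\eta(\psi_k)-\omega(\psi_k)\to0$. Therefore
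$\delta_k:=\int\Tr\big((Y_k^++Y_k^-)\,dR\big)\to0$.

The operators $Y_k^\pm$ act on the factor $S$ only, so
$-\|a\|Y_k^\pm\le Y_k^\pm a\le\|a\|Y_k^\pm$ for Hermitian $a$. Applying
\eqref{eq:cons} to $\psi_ka$, we get for all smooth Hermitian $a$
\begin{equation}\label{eq:cut}
\Big|\int\psi_k\Tr(La\,dR)-\eta(\psi_ka)+\omega(\psi_ka)\Big|
\le\delta_k\sup\|a\| .
\end{equation}
If $a$ is bounded and causal, Fatou's lemma and then dominated convergence give
$\eta(a)-\omega(a)=\int\Tr(La\,dR)\ge0$.
\end{proof}

\begin{corollary}\label{cor:diamond}
If $\omega_{p,\rho}\preceq\omega_{q,\sigma}$, then $p\preceq q$. Moreover
$\rho(a(p))\le\sigma(a(q))$ for every smooth Hermitian $a$ such that $La\ge0$ on
the compact set $J(p,q)=J^+(p)\cap J^-(q)$.
\end{corollary}

\begin{proof}
Let $R$ be a current and $x\notin J^-(q)$. Take $f$ from Lemma~\ref{lem:sep} with
$K=\{q\}$ and $B=\{x\}$. Then $0\le\int\Tr(Lf\,dR)=-f(p)\le0$. So $x\ne p$, and
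$R$ vanishes near $x$. Together with the time-reversed argument, this shows that
$p\preceq q$ and $\supp R\subset J(p,q)$. Hence \eqref{eq:cons} holds for all
smooth $a$.
\end{proof}

\section{Product geometries with an arbitrary finite part}\label{sec:product}

Let $D_F$ be any Hermitian operator on $\HF$. Unless stated otherwise, in this
section
\[
A=0,\qquad \Phi=hD_F,
\]
where $h\ge0$ is a continuous function on $\M$. The product geometry is the case
$h=1$. For $p\preceq q$ let $\tau_h(p,q)$ be the supremum of
$\int h|\dot\gamma|$ over the piecewise smooth future directed causal curves from
$p$ to $q$, with $\tau_h(p,p)=0$. It is finite, and $\tau_1=\tau$.

\begin{definition}
An \emph{internal path} of duration $T$ is a Lipschitz family
$(\rho_s)_{0\le s\le T}$ of states on $\A_F$ for which there are measurable
positive semi-definite $X_s^\pm\in\End(\HF)$ such that, for almost all $s$ and
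all $a\in\A_F$,
\begin{equation}\label{eq:path}
\rho_s(a)=\Tr\big((X_s^++X_s^-)a\big),\qquad
\frac{d}{ds}\rho_s(a)=\Tr\big((X_s^+-X_s^-)\,i[D_F,a]\big).
\end{equation}
The \emph{transit time} $T_F(\rho,\sigma)\in[0,\infty]$ is the infimum of the
durations of internal paths from $\rho$ to $\sigma$.
\end{definition}

Thus at each instant the state is split into two parts, which are rotated by
$D_F$ in opposite directions. The basic examples are the \emph{rotations}, with
$X_s^+=e^{-isD_F}Xe^{isD_F}$ and $X_s^-=0$, or the same with both signs reversed.
Constant families are internal paths. Internal paths can be reversed and
concatenated, and convex combinations of paths of equal duration are paths. So
$T_F$ is symmetric and satisfies the triangle inequality, and there is a path of
every duration $T>T_F(\rho,\sigma)$.

\begin{proposition}\label{prop:dual}
Let $T>0$. There is an internal path of duration $T$ from $\rho$ to $\sigma$ if
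and only if $\rho(b(0))\le\sigma(b(T))$ for all smooth Hermitian
$b\colon[0,T]\to\A_F$ such that
\begin{equation}\label{eq:b}
\dot b+i[D_F,b]\ge0\qquad\text{and}\qquad\dot b-i[D_F,b]\ge0 .
\end{equation}
In that case the inequality also holds for Lipschitz $b$ satisfying \eqref{eq:b}
almost everywhere.
\end{proposition}

\begin{proof}
Along a path,
$\frac{d}{ds}\rho_s(b(s))=\sum_\pm\Tr\big(X_s^\pm(\dot b\pm i[D_F,b])\big)\ge0$.

Conversely, assume the inequality. Then
$(\dot b+i[D_F,b],\,\dot b-i[D_F,b])\mapsto\sigma(b(T))-\rho(b(0))$ is a positive
functional on a space of pairs of continuous Hermitian functions. This space
contains $(1,1)$, which comes from $b(s)=s$. The Riesz extension theorem gives
positive matrix-valued measures $X^\pm$ on $[0,T]$ with
\begin{equation}\label{eq:rep}
\sigma(b(T))-\rho(b(0))=\sum_\pm\int\Tr\big((\dot b\pm i[D_F,b])\,dX^\pm\big).
\end{equation}
Taking $b$ scalar shows that $\Tr(X^++X^-)$ is the Lebesgue measure, so the
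$X^\pm$ have bounded densities. Define $\rho_s$ by $\rho_0=\rho$ and the second
equation in \eqref{eq:path}. Taking $b$ constant in \eqref{eq:rep} gives
$\rho_T=\sigma$. Integrating $\frac{d}{ds}\rho_s(b(s))$ and comparing with
\eqref{eq:rep}, we find
$\int\rho_s(\dot b)\,ds=\int\Tr\big((X_s^++X_s^-)\dot b\big)ds$ for all $b$. This
is the first equation in \eqref{eq:path}, and it shows that each $\rho_s$ is a
state.
\end{proof}

The dual condition is closed in $(\rho,\sigma)$, so $T_F$ is lower
semi-continuous. Taking $b(s)=a+s$, we also see that $T_F$ dominates Connes'
distance:
\begin{equation}\label{eq:connes}
\dist_F(\rho,\sigma):=\sup\{\rho(a)-\sigma(a):\ a=a^*\in\A_F,\ \|[D_F,a]\|\le1\}
\le T_F(\rho,\sigma).
\end{equation}
In particular $T_F$ is a metric with values in $[0,\infty]$.

\subsection{Causal structure for localised states}\label{sec:local}

\begin{theorem}\label{thm:main}
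Let $\M$ be a globally hyperbolic spin manifold of even dimension, and let
$(\A_F,\HF,D_F)$ be any finite spectral triple. Two localised states satisfy
$\omega_{p,\rho}\preceq\omega_{q,\sigma}$ if and only if
\begin{itemize}\itemsep=0pt
\item $p\preceq q$ in $\M$, and
\item $\tau_h(p,q)\ge T_F(\rho,\sigma)$.
\end{itemize}
\end{theorem}

Sufficiency is Proposition~\ref{prop:suf}. Necessity follows from
Corollary~\ref{cor:diamond} and Proposition~\ref{prop:nec}.

\begin{proposition}\label{prop:suf}
Every causal $a$ satisfies
\begin{equation}\label{eq:weak}
da(u)\pm h|u|\,i[D_F,a]\ge0\qquad\text{for all future directed causal vectors }u.
\end{equation}
If $p\preceq q$ and $\tau_h(p,q)\ge T_F(\rho,\sigma)$, then
$\rho(a(p))\le\sigma(a(q))$ for every smooth Hermitian $a$ satisfying
\eqref{eq:weak}.
\end{proposition}

\begin{proof}
Normalise $u=e_0+\sum v_je_j$. Then $\sum v_j\alpha^j\pm|u|\beta$ is an
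involution. In a unit eigenvector for its eigenvalue $1$, the anticommutation
relations force the expectations of $\alpha^j$ and $\beta$ to be $v_j$ and
$\pm|u|$. Taking the expectation of \eqref{eq:L} in this spinor gives
\eqref{eq:weak}.

Now let $a$ satisfy \eqref{eq:weak}, let $C$ be the maximum of $\|[D_F,a]\|$ on
$J(p,q)$, and let $\eps>0$. Choose a causal curve $\gamma\colon[0,1]\to\M$ from
$p$ to $q$, constant if $p=q$, with $\int h|\dot\gamma|>\tau_h(p,q)-\eps$. The
function $l(r)=\eps r+\int_0^rh|\dot\gamma|$ is bi-Lipschitz onto an interval
$[0,T]$ with $T>T_F(\rho,\sigma)$. Define $b(l(r))=a(\gamma(r))+C\eps r$. Almost
everywhere,
\[
l'\cdot\big(\dot b\pm i[D_F,b]\big)
=\big(da(\dot\gamma)\pm h|\dot\gamma|\,i[D_F,a]\big)
+\eps\big(C\pm i[D_F,a]\big)\ge0 .
\]
Proposition~\ref{prop:dual} gives $\rho(a(p))\le\sigma(a(q))+C\eps$. Let
$\eps\to0$.
\end{proof}

\begin{proposition}\label{prop:nec}
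If $p\preceq q$ and $\tau_h(p,q)<T_F(\rho,\sigma)$, then
$\omega_{p,\rho}\not\preceq\omega_{q,\sigma}$.
\end{proposition}

\begin{proof}
Choose a smooth $\tilde h$ with $h<\tilde h<h+\eps$. The metric $\tilde h^2g$ is
globally hyperbolic, and its Lorentzian distance from $p$ to $q$ is at most
$\tau_h(p,q)+\eps\tau(p,q)$. For small $\eps$ this is less than
$T_F(\rho,\sigma)$. Theorem~\ref{thm:min} gives a function $f$, steep for
$\tilde h^2g$, and a number $T$ such that
\[
0=f(p)\le f(q)<T<T_F(\rho,\sigma).
\]
By \eqref{eq:eig}, $\alpha(df)\pm h\beta\ge0$. By Proposition~\ref{prop:dual}
there is a smooth $b$ satisfying \eqref{eq:b} on $[0,T]$ with
$\rho(b(0))>\sigma(b(T))$. Extend $b$ smoothly to $\R$ and put $a=b\circ f$. Then
\[
La=\frac12\sum_\pm\big(\alpha(df)\pm h\beta\big)\otimes
\big(\dot b\pm i[D_F,b]\big)\circ f .
\]
This is non-negative on $J(p,q)$, where $0\le f\le T$. Since \eqref{eq:b} implies
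$\dot b\ge0$, we have $\sigma(a(q))\le\sigma(b(T))<\rho(a(p))$. We conclude by
Corollary~\ref{cor:diamond}.
\end{proof}

The next theorem answers the question of \cite{FE14} about Connes' distance. Let
$\mathcal Z=\{a\in\A_F:[D_F,a]=0\}$.

\begin{theorem}\label{thm:finite}
The following are equivalent: $(a)$ $T_F(\rho,\sigma)<\infty$;
$(b)$ $\dist_F(\rho,\sigma)<\infty$; $(c)$ $\rho$ and $\sigma$ agree on
$\mathcal Z$.
\end{theorem}

\begin{proof}
By \eqref{eq:connes}, $(a)$ implies $(b)$. Rescaling elements of $\mathcal Z$
shows that $(b)$ implies $(c)$.

Assume $(c)$. The states at finite transit time from $\rho$ form a convex set.
Let $\bar\rho$ be one of maximal rank, and let $z\in\A_F$ be its support
projection. By convexity, all states of the set vanish on $1-z$. Applied to the
rotations of $\bar\rho$, this shows that $e^{\pm isD_F}$ preserves the range of
$z$. Thus $z\in\mathcal Z$. Define $\bar\sigma$ and $z'\in\mathcal Z$ in the same
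way from $\sigma$. The four states agree on $\mathcal Z$, so
$\bar\rho(z')=\bar\sigma(z)=1$ and $z=z'$.

The functional $\bar\sigma-\bar\rho$ vanishes on the kernel of
$a\mapsto i[D_F,a]$. It is therefore of the form $a\mapsto\Tr(Y\,i[D_F,a])$ with
$Y$ Hermitian. Since $z$ commutes with $D_F$, we may replace $Y$ by $zYz$. Put
\[
\rho_s=(1-s/T)\bar\rho+(s/T)\bar\sigma,\qquad X_s^\pm=\tfrac12(\rho_s\pm Y/T).
\]
Both $\bar\rho$ and $\bar\sigma$ are positive definite on the range of $z$, so
$X_s^\pm\ge0$ for large $T$. This is an internal path from $\bar\rho$ to
$\bar\sigma$, and $(a)$ follows.
\end{proof}

The main theorem of \cite{FE15} was expected there to hold in all even
dimensions. We obtain this, and also allow arbitrary multiplicities.

\begin{corollary}\label{cor:sheets}
Let $\A_F=\C P+\C(1-P)$ for a projection $P\ne0,1$ on $\HF$. Let $A$ and $\Phi$
be arbitrary, as in Section~\ref{sec:general}, and put $m=\|[\Phi,P]\|$. Then
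$\omega_{p,\rho}\preceq\omega_{q,\sigma}$ if and only if $p\preceq q$ and
\[
\tau_m(p,q)\ge\big|\arcsin\sqrt{\sigma(P)}-\arcsin\sqrt{\rho(P)}\big| .
\]
\end{corollary}

\begin{proof}
The commutator $[A,P]$ is off-diagonal with respect to $P$ and lies in $\A_F$, so
it vanishes. Let $a=a_1P+a_2(1-P)$. At each point, the singular value
decomposition of $(1-P)\Phi P$ splits $La$ into blocks
\[
\begin{pmatrix}\alpha(da_1)&m_j(a_1-a_2)\beta\\
m_j(a_1-a_2)\beta&\alpha(da_2)\end{pmatrix},\qquad \max_jm_j=m,
\]
and possibly copies of $\alpha(da_1)$ and $\alpha(da_2)$. If the block with
$m_j=m$ is non-negative, so is its diagonal part, and by convexity so are all the
blocks. Hence the causal elements are those of the geometry with $\HF=\C^2$,
$P=\diag(1,0)$, $h=m$ and $D_F$ equal to the Pauli matrix $\sigma_1$.

Along an internal path of this triple, $r=\rho_s(P)$ satisfies
\[
|\dot r|\le2\big(|X^+_{12}|+|X^-_{12}|\big)\le2\sqrt{r(1-r)}
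\]
by positivity and the Cauchy--Schwarz inequality. So $\arcsin\sqrt r$ is
$1$-Lipschitz. The rotation of $P$ gives $r=\cos^2s$ and attains this bound. Now
apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Causal structure for matrix algebras}\label{sec:matrix}

Let now $\A_F=M_N(\C)$ act on $\C^N$, and let $D_F=\sum_kd_kP_k$ be the spectral
decomposition. The equations \eqref{eq:path} become
\begin{equation}\label{eq:matpath}
\dot\rho_s=-i[D_F,J_s],\qquad -\rho_s\le J_s\le\rho_s,
\end{equation}
where $J_s=X_s^+-X_s^-$. Let $\B_T$ be the class of entire functions $F$, scalar
or matrix-valued, with $\|F(z)\|\le e^{T|\Im z|}$. By the
Phragm\'en--Lindel\"of principle, these are the functions of exponential type at
most $T$ that are bounded by one on $\R$.

\begin{theorem}\label{thm:matrix}
Let $0\le T<\infty$. Then $T_F(\rho,\sigma)\le T$ if and only if there is an
$M_N(\C)$-valued function $F\in\B_T$ such that
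\begin{equation}\label{eq:interp}
F(d_k)\sqrt\rho\,P_k=\sqrt\sigma\,P_k\qquad\text{for all }k.
\end{equation}
\end{theorem}

We prove the two implications separately.

\begin{proposition}
If $T_F(\rho,\sigma)\le T$, then \eqref{eq:interp} has a solution in $\B_T$.
\end{proposition}

\begin{proof}
Let $\eps>0$ and take a path of duration $T+\eps$. Consider the equation
\[
\dot W=i(W^*)^{-1}J_sD_F,\qquad W(0)=\sqrt{\rho+\eps}.
\]
As long as the solution exists, $\frac{d}{ds}W^*W=-i[D_F,J_s]$, so
$W^*W=\rho_s+\eps$. Thus $W$ and $W^{-1}$ stay bounded, and the solution exists
on $[0,T+\eps]$. By \eqref{eq:matpath}, $K=(W^*)^{-1}JW^{-1}$ is a Hermitian
contraction, and $\dot W=iKWD_F$.

Let $U(s,z)$ solve $\partial_sU=izKU$ with $U(0,z)=1$. It is entire in $z$, and
Gr\"onwall's lemma gives $\|U(s,z)\|\le e^{s|\Im z|}$. Moreover
$W(s)P_k=U(s,d_k)W(0)P_k$. Write $W(T+\eps)=V\sqrt{\sigma+\eps}$ with $V$
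unitary. Then $V^*U(T+\eps,\cdot)$ lies in $\B_{T+\eps}$ and solves
\eqref{eq:interp} for $\rho+\eps$ and $\sigma+\eps$. Let $\eps\to0$ and apply
Montel's theorem.
\end{proof}

\begin{proposition}\label{prop:matsuf}
If $F\in\B_T$ solves \eqref{eq:interp}, then $T_F(\rho,\sigma)\le T$.
\end{proposition}

\begin{proof}
We first approximate $F$ by its Levitan polynomials. Let
$\varpi(x)=(2/x)^2\sin^2(x/2)$, so that $\sum_j\varpi(x+2\pi j)=1$. For $\eps>0$
and real $x$ put
\[
F_\eps(x)=\sum_{j\in\mathbb Z}F(x+2\pi j/\eps)\,\varpi(\eps x+2\pi j).
\]
Then $\|F_\eps(x)\|\le1$, and $F_\eps(x)\to F(x)$ as $\eps\to0$. By the
Paley--Wiener theorem, the integrable function $F(x)\varpi(\eps x)$ has spectrum
in $[-T-\eps,T+\eps]$. Its periodisation $F_\eps$ is therefore a Laurent
polynomial in $\zeta=e^{i\eps x}$ with exponents between $-m$ and $m$, where
$m\eps\le T+\eps$.

The matrix Fej\'er--Riesz theorem \cite{Ros} states that a non-negative matrix
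trigonometric polynomial of degree at most $r$ equals $G^*G$ on the circle, for a
matrix polynomial $G$ of the same size and of degree at most $r$. We apply it to
$1-F_\eps^*F_\eps$. The $2N\times N$ matrix
\[
V(\zeta)=\begin{pmatrix}\zeta^mF_\eps\\ G\end{pmatrix}
\]
is then a polynomial of degree at most $2m$, isometric on the circle.

Let $\sum_{j=0}^rV_j\zeta^j$, $r\ge1$, be any polynomial that is isometric on the
circle. Then $V_0^*V_r=0$. If $\Pi$ is the projection on the range of $V_r$, left
multiplication by $\zeta^{-1}\Pi+1-\Pi$ gives such a polynomial of degree at most
$r-1$. Since $\zeta\Pi+1-\Pi=e^{i\eps x/2}e^{i\eps x(2\Pi-1)/2}$, after $2m$
steps we obtain
\[
\zeta^{-m}V(\zeta)=e^{i\eps xK_{2m}/2}\cdots e^{i\eps xK_1/2}\,E,
\]
where the $K_j$ are Hermitian involutions and $E$ is a constant isometry.

Let $K(s)=K_j$ for $(j-1)\eps/2\le s<j\eps/2$, and solve $\dot W=iKWD_F$ with
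$W(0)=E\sqrt\rho$. Then $\rho_s=W^*W$ and $J_s=W^*KW$ satisfy
\eqref{eq:matpath}, so they define a path of duration $m\eps$ starting at $\rho$.
The upper block of $W(m\eps)$ is $\sum_kF_\eps(d_k)\sqrt\rho\,P_k$, which tends
to $\sqrt\sigma$ as $\eps\to0$. Since $\Tr W^*W=1=\Tr\sigma$, the lower block
tends to $0$. Hence the endpoints of these paths tend to $\sigma$, and lower
semi-continuity gives $T_F(\rho,\sigma)\le T$.
\end{proof}

\begin{corollary}\label{cor:pure}
Let $\xi,\varphi\in\C^N$ be unit vectors. The pure states they define satisfy
$\omega_{p,\xi}\preceq\omega_{q,\varphi}$ if and only if $p\preceq q$ and
$\varphi=f(D_F)\xi$ for some scalar $f\in\B_{\tau_h(p,q)}$.
\end{corollary}

\begin{proof}
Here \eqref{eq:interp} reads $F(d_k)\xi(P_k\xi)^*=\varphi(P_k\varphi)^*$. Given
$F$, take $f(z)=\overline{\varphi^*F(\bar z)\xi}$. Given $f$, take
$F(z)=\overline{f(\bar z)}\,\varphi\xi^*$. Now apply Theorems~\ref{thm:main}
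and~\ref{thm:matrix}.
\end{proof}

For $N=2$ the transit time has a closed form. Let $D_F=\diag(d_1,d_2)$ and
$d=|d_1-d_2|>0$. By \eqref{eq:matpath} the diagonal of $\rho_s$ is constant, and
a diagonal with a zero entry determines the state. This leaves the following
case.

\begin{proposition}\label{prop:two}
Let $\rho$ and $\sigma$ have the same diagonal $(r_1,r_2)$ with $r_1r_2>0$. Put
$w=\rho_{12}/\sqrt{r_1r_2}$ and $w'=\sigma_{12}/\sqrt{r_1r_2}$. Then
\[
T_F(\rho,\sigma)=\frac1d\arccos\Big(\Re(\bar ww')+\sqrt{(1-|w|^2)(1-|w'|^2)}\Big).
\]
\end{proposition}

\begin{proof}
The arccosine is the spherical distance between the vertical lifts of $w$ and
$w'$ from the unit disc to the closed upper hemisphere. The two lifts lie on a
half great circle of this hemisphere with endpoints on the equator. Its
projection is $s\mapsto e(\cos s+i\kappa\sin s)$, $0\le s\le\pi$, where $|e|=1$
and $|\kappa|\le1$. With $s$ running at speed $d$, this is a convex combination
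of the two rotations of a pure state. This gives the upper bound.

For any path write
$\bar eX^\pm_{12}/\sqrt{r_1r_2}=x^\pm+iy^\pm$ and $x=x^++x^-$. By positivity and
the Cauchy--Schwarz inequality, $|x^++iy^+|+|x^-+iy^-|\le1$. Hence
$|\dot x|\le d(|y^+|+|y^-|)\le d\sqrt{1-x^2}$, and $\arccos x$ is $d$-Lipschitz.
Its values at $\rho$ and $\sigma$ are the parameters $s$ of the two lifts. This
gives the lower bound.
\end{proof}

For $|w|=|w'|=1$ and $\M=\R^{1,1}$ we recover the main theorem of \cite{FE14}. It
was observed there that pure states can always be joined in optimal time by a
unitary evolution. This is special to $N=2$.

\begin{proposition}\label{prop:three}
Let $D_F=\diag(-1,0,1)$, $\xi=(1,1,1)/\sqrt3$ and
$\varphi=(e^{i\vartheta},1,e^{i\vartheta})/\sqrt3$, with $0<\vartheta<\pi$. Then
\[
T_F(\xi,\varphi)=\sqrt{\vartheta(2\pi-\vartheta)},
\]
but no internal path from $\xi$ to $\varphi$ consists of pure states.
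\end{proposition}

The comparison function used below is classical, see \cite{Hor}. The same value
is known as the speed limit for generating a geometric phase \cite{HS}.

\begin{proof}
If $\rho_s$ is pure, \eqref{eq:matpath} forces $J_s$ to be a multiple of
$\rho_s$. A path of pure states therefore stays in the orbit $e^{irD_F}\xi$,
$r\in\R$, and no element of this orbit is proportional to $\varphi$.

By the proof of Corollary~\ref{cor:pure}, we must find the least $T$ for which
some $f\in\B_T$ has $f(0)=1$ and $f(\pm1)=e^{i\vartheta}$. For $0<T<\pi$ put
$c=\sqrt{\pi^2-T^2}$ and $z^2=T^2\lambda^2+c^2$. If
$T^2=\vartheta(2\pi-\vartheta)$, then $c=\pi-\vartheta$, and
$f(\lambda)=e^{-ic}(\cos z+ic\,z^{-1}\sin z)$ is a solution.

Suppose that a solution $f$ exists for a smaller $T>0$, so that
$c>\pi-\vartheta$. Write the even part of $-\Re(e^{-i\vartheta}f(\lambda))$, for
real $\lambda$, as $G(x)$ with $x=\lambda^2$. Then $G$ extends to an entire
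function with $|G(\lambda^2)|\le e^{T|\Im\lambda|}$, $G(1)=-1$ and
$G(0)=\cos(\pi-\vartheta)>\cos c$. The functions $H=G-\cos z$ and
$Q=z^{-1}\sin z$ are entire in $x$. The zeros of $Q$ are the simple zeros
$x_k=(k^2\pi^2-c^2)/T^2$, $k\ge1$, and $x_1=1$. At $x=1$ both $G$ and $\cos z$
have a local minimum equal to $-1$, so $H$ vanishes there to second order.

On the circles $|z|=(k+\frac12)\pi$, the function $H/(x(x-1)Q)$ is
$O(|x|^{-3/2})$. Hence its residues add up to zero. The residue at $0$ is
$-H(0)/Q(0)<0$, and there is no pole at $1$. For $k\ge2$ the residue at $x_k$ is
non-positive, because $(-1)^kQ'(x_k)>0$ and $(-1)^kH(x_k)\le0$. This is a
contradiction.
\end{proof}

\section{Causal structure for non-localised states}\label{sec:nonlocal}

When $\A_F=\C$, two measures are causally related exactly when they have a
coupling carried by causally related pairs of events \cite{EM1}. One might hope
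that the order between localised states always generates the whole order in this
way, perhaps after several steps. This fails already in the model of \cite{FE14}.

\begin{proposition}\label{prop:nocoupling}
Let $\M=\R^{1,1}$, $\A_F=M_2(\C)$, $A=0$ and $\Phi=D_F=\diag(\frac12,-\frac12)$.
The causal order is strictly larger than the smallest weak-$*$ closed, convex and
transitive relation on states that contains all causal pairs of localised states.
\end{proposition}

\begin{proof}
With Pauli matrices $\sigma_j$, we have $i[D_F,\sigma_2]=\sigma_1$. Let
$0\le\chi\le1$ be a smooth compactly supported function equal to $1$ near $0$,
and put
\[
a(x)=\chi(x/r)\big(\sin(x^1)\,\sigma_3+\sigma_2\big)+\theta(x^0).
\]
Here $\theta$ is bounded and non-decreasing, with $\theta'=\frac32$ on the
support of the first term. On that support, for $u=(1,v)$ with $|v|\le1$,
\[
da(u)\pm|u|\,i[D_F,a]=\tfrac32+\chi(x/r)\big(v\cos(x^1)\,\sigma_3
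\pm\sqrt{1-v^2}\,\sigma_1\big)+O(1/r).
\]
So $a$ satisfies \eqref{eq:weak} for large $r$. By Theorem~\ref{thm:main} and
Proposition~\ref{prop:suf}, the relation $\omega(a)\le\eta(a)$ contains all
causal pairs of localised states. It is closed, convex and transitive. It remains
to find a causal pair outside it.

At the origin, $La=\frac32+\alpha^1\otimes\sigma_3+\beta\otimes\sigma_1$. The
last two terms are commuting involutions, and they and their product are
traceless. Hence $La(0)$ has the eigenvalue $-\frac12$. Choose a smooth compactly
supported $\Psi$ with $\int\langle\Psi,La\,\Psi\rangle<0$. Integration by parts
gives a smooth compactly supported Hermitian function $\varrho$ such that
$\int\langle\Psi,Lb\,\Psi\rangle=\int\Tr(\varrho b)$ for all smooth $b$. Taking
$b=1$ shows that its positive and negative parts $\varrho_\pm$ have the same
total trace. After normalisation they are states $\omega=\varrho_-$ and
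$\eta=\varrho_+$ with $\omega\preceq\eta$ and $\omega(a)>\eta(a)$.
\end{proof}

The role of couplings is taken over by the Dirac equation. We return to the
general setting of Section~\ref{sec:general}, with arbitrary $A$ and $\Phi$.

\begin{definition}
Two states $\omega,\eta$ form a \emph{Dirac pair} if, for some $k$, there are a
smooth section $\Psi$ of $S\otimes\HF\otimes\C^k$ and a smooth skew-Hermitian
endomorphism $V$ of this bundle, commuting with $\A_F$, such that
\[
(\DD+V)\Psi=0,\qquad
\omega(a)=\int_{\Sigma_0}\langle\Psi,a\Psi\rangle,\qquad
\eta(a)=\int_{\Sigma_1}\langle\Psi,a\Psi\rangle .
\]
\end{definition}

The potentials $V$ are invisible to the causal cone, since they do not change any
commutator $[\DD,a]$. That the Dirac evolution is causal was anticipated in
\cite{EFM}. The following theorem confirms this and gives the converse.

\begin{theorem}\label{thm:dirac}
Let $\omega$ and $\eta$ be states supported on $\Sigma_0$ and $\Sigma_1$
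respectively. Then $\omega\preceq\eta$ if and only if $(\omega,\eta)$ is a
weak-$*$ limit of Dirac pairs.
\end{theorem}

\begin{proof}
Green's formula for the Dirac operator, applied to $\Psi$ and $a\Psi$, reads
\begin{equation}\label{eq:green}
\langle\Psi,La\,\Psi\rangle+\langle\Psi,a\DD\Psi\rangle
+\langle\DD\Psi,a\Psi\rangle
=\operatorname{div}\sum_\mu\langle\Psi,\alpha^\mu a\Psi\rangle e_\mu .
\end{equation}
For a Dirac pair the second and third terms cancel. Writing
$\Psi=(\Psi_1,\dots,\Psi_k)$, we see that the restriction of
$\sum_i\Psi_i\Psi_i^*\,\mathrm{vol}$ to $\{0\le t\le1\}$ is a current. So Dirac
pairs are causal. If states converge weak-$*$ to a state, no mass escapes, and
they converge on all bounded continuous functions. Hence the causal order is
closed, which proves sufficiency.

Conversely, let $R$ be a current from $\omega$ to $\eta$. Apply \eqref{eq:cons}
to $\theta(t)$, with $\theta$ bounded, non-decreasing and constant on $[0,1]$.
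This shows that $R$ is supported in $\{0\le t\le1\}$. Parallel transport along
$\partial_t$ preserves $\A_F$, so after a gauge transformation we may assume that
$A(\partial_t)=0$.

\emph{Step 1: a smooth current without sources.}
Take $R_j,\omega_j,\eta_j,\varrho_j,\eps_j$ from Lemma~\ref{lem:smooth}. Fix a
smooth positive measure $dy$ on $\Sigma$, and regard $\omega_j,\eta_j,\varrho_j$
as functions by dividing by $dt\,dy$. Choose smooth functions $c_j$ on $\Sigma$
with $c_j(y)>\int\|\varrho_j(s,y)\|\,ds$ and $\int c_j\,dy\to0$. Put
\[
q_j(t,y)=c_j(y)+\int_t^\infty\omega_j(s,y)\,ds
+\int_{-\infty}^t(\eta_j+\varrho_j)(s,y)\,ds,\qquad
Q_j=\frac{\Lambda}{\operatorname{rk}S}\,1\otimes q_j\,dt\,dy .
\]
Then $q_j$ is positive definite. Since $\alpha^1,\dots,\alpha^{n-1},\beta$ are
traceless, for $a\in\A$
\[
\int\Tr(La\,dQ_j)=\int\Tr(q_j\partial_ta)\,dt\,dy
=\omega_j(a)-\eta_j(a)-\varrho_j(a).
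\]
Write $R_j+Q_j=\mathsf R\,\mathrm{vol}$. Then $\mathsf R$ is smooth and positive
definite, and $\int\Tr(La\,\mathsf R)\,\mathrm{vol}=0$ for all $a\in\A$.

\emph{Step 2: the spinor and the potential.}
Embed $S\otimes\HF$ isometrically in a trivial bundle of rank $k$. Applying
$\mathsf R^{1/2}$ to the projections of the standard basis, we get smooth sections
$\Psi_i$ with $\sum_i\Psi_i\Psi_i^*=\mathsf R$. They span every fibre, so
$a\mapsto a\Psi(x)$ is injective on $\A_F$. Integrating \eqref{eq:green} for
$a\in\A$ shows that, at every point,
\begin{equation}\label{eq:skew}
\langle\Psi,a\DD\Psi\rangle+\langle\DD\Psi,a\Psi\rangle=0
\qquad\text{for all }a\in\A_F .
\end{equation}
Let $\Pi$ be the orthogonal projection on the smooth subbundle $\A_F\Psi$. Define
$U(a\Psi)=-a\DD\Psi$, and $U=0$ on the orthogonal complement. Both $\Pi$ and $U$
commute with $\A_F$. By \eqref{eq:skew}, applied to products $b^*a$, the operator
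$\Pi U$ is skew-Hermitian. Therefore $V=U-U^*(1-\Pi)$ is smooth, skew-Hermitian
and commutes with $\A_F$, and $V\Psi=-\DD\Psi$.

\emph{Step 3: convergence.}
Let $\mu_{j,s}(a)=\int_{\Sigma_s}\langle\Psi,a\Psi\rangle$. For $s=-\eps_j$ and
$s=1+\eps_j$ this equals $\int_\Sigma\Tr(q_ja)(s,y)\,dy$. Hence
$\mu_{j,-\eps_j}(a)\to\omega(a)$ and $\mu_{j,1+\eps_j}(a)\to\eta(a)$ for all
bounded continuous $a$. Outside a compact subset of $\Sigma$, the spatial flux
$\langle\Psi,\alpha^i\Psi\rangle$, $i\ge1$, vanishes. So by \eqref{eq:green} the
mass $m_j=\mu_{j,s}(1)$ does not depend on $s$, and $m_j\to1$. For $a\in\A$,
\eqref{eq:green} also gives
\[
|\mu_{j,s}(a)-\mu_{j,s'}(a)|\le m_j\,|s-s'|\,\sup\|\Lambda\,La\| .
\]
Thus the Dirac pairs $(\mu_{j,0}/m_j,\ \mu_{j,1}/m_j)$ converge to
$(\omega,\eta)$.
\end{proof}

\section{Conclusions}

We have described the causal order of almost commutative space-times without
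restriction on the finite algebra, on the curvature or on the (even) dimension.
The picture is as follows.
\begin{enumerate}\itemsep=0pt
\item In a product geometry, the order between localised states depends on the
space-time only through its causal relation and its Lorentzian distance, and on
the finite triple only through the transit time.
\item Given enough proper time, two internal states can be causally joined
exactly when their Connes distance is finite.
\item For $M_N(\C)$, the bound of \cite{FE14} on the internal speed becomes a
bound on the exponential type of an interpolating function. From $N=3$ on, some
pure states can be joined only through mixed ones.
\item The order on all states is governed by currents and by the Dirac equation.
It is not generated by the localised states.
\end{enumerate}

These criteria are not all equally explicit. For a general finite triple, $T_F$
is given by the two dual convex problems of Proposition~\ref{prop:dual}, and we
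have elementary formulas only in the cases of Corollary~\ref{cor:sheets} and
Propositions~\ref{prop:two} and~\ref{prop:three}. For general gauge and Higgs
fields, Theorems~\ref{thm:current} and~\ref{thm:dirac} are exact
characterisations, but they do not reduce the problem to a single curve. It would
be interesting to know for which fields such a reduction exists.

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}

Here we regularise currents while keeping them positive. The idea is to stretch
time slightly, which leaves room for averaging in all directions.

\begin{lemma}\label{lem:smooth}
Let $R$ be a current from $\omega$ to $\eta$, all three being supported in
$\{0\le t\le1\}$. There are numbers $\eps_j\to0$ and smooth densities $R_j\ge0$,
$\omega_j\ge0$, $\eta_j\ge0$ and $\varrho_j=\varrho_j^*$, the last three
$\A_F$-valued, with the following properties. They have compact support in
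$\{-\eps_j<t<1+\eps_j\}$, and
\begin{equation}\label{eq:smooth}
\int\Tr(La\,dR_j)=\eta_j(a)-\omega_j(a)+\varrho_j(a)\qquad\text{for all }a\in\A .
\end{equation}
Moreover $\|\varrho_j\|_{L^1}\to0$, while $\omega_j(a)\to\omega(a)$ and
$\eta_j(a)\to\eta(a)$ for all bounded continuous $a$.
\end{lemma}

\begin{proof}
Fix $j$. Let $\psi_j$ and $\delta_j$ be as in \eqref{eq:cut}, and let $K$ be a
compact neighbourhood of $\supp\psi_j$. Let $\widehat\nabla$ be the connection
obtained by projecting the Levi-Civita connection on $\R e_0$ and $e_0^\perp$. It
preserves $g$ and $e_0$. Its parallel transport therefore lifts unitarily to $S$
and, in parallel frames, preserves the $\alpha^\mu$ and $\beta$.

Choose vector fields $\Xi_1,\dots,\Xi_r$ spanning the tangent spaces over $K$,
and a smooth compactly supported probability density $w$ on $\R^r$. With the
exponential map of $\widehat\nabla$, put
\[
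\phi_v(x)=\exp_x\Big(\eps\,e^{ct(x)}\partial_t+\eps^2\sum_iv_i\Xi_i\Big),
\qquad x\in K,\quad v\in\supp w .
\]
For small $\eps>0$, the map $v\mapsto\phi_v(x)$ is a submersion. We identify the
frames and spinors at $x$ and $\phi_v(x)$ by transport along the defining
geodesic. Since $dt\otimes\partial_t=e^0\otimes e_0$,
\[
d\phi_v(e_\mu)=e_\mu+\sum_\nu\kappa_\mu^\nu e_\nu,\qquad
\kappa_\mu^\nu=\eps\,e^{ct}\big(c\,\delta_\mu^0\delta_0^\nu+G_\mu^\nu\big)
+O(\eps^2).
\]
Here $G$ comes from $\widehat\nabla\partial_t$ and the torsion, so it is bounded
on $K$ and independent of $c$. We fix $c$ so large that, for all small $\eps$,
\begin{equation}\label{eq:kappa}
\kappa_0^0\ge\sum_{(\mu,\nu)\ne(0,0)}|\kappa_\mu^\nu| .
\end{equation}

For $Z\in\End(S\otimes\HF)$ at $\phi_v(x)$, put
$Z_\nu=\Tr_S(\alpha^\nu Z)/\operatorname{rk}S$, and define at $x$
\[
\Theta_{x,v}(Z)=Z+\sum_{\mu,\nu}\kappa_\mu^\nu\,\alpha^\mu\otimes Z_\nu .
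\]
This does not depend on the spatial frame. If $Z\ge0$, then $\pm Z_\nu\le Z_0$
because $1\pm\alpha^\nu\ge0$, and so
$\pm\alpha^\mu\otimes Z_\nu\le1\otimes Z_0$. By \eqref{eq:kappa}, $\Theta_{x,v}$
is a positive map.

For $Z=La$ we have $Z_\nu=\nabla_{e_\nu}a$. Hence
$\Theta_{x,v}\big(La(\phi_vx)\big)$ and $L(a\circ\phi_v)(x)$ contain the same
derivative terms. They differ only in the points at which $A$ and $\Phi$ are
evaluated, so
\begin{equation}\label{eq:err}
\big\|\Theta_{x,v}\big(La(\phi_vx)\big)-L(a\circ\phi_v)(x)\big\|
\le C_j\,\eps\sup\|a\| .
\end{equation}
Define
\begin{gather*}
\int\Tr(Z\,dR_j)=\iint\psi_j(x)\Tr\big(\Theta_{x,v}(Z(\phi_vx))\,dR(x)\big)
\,w(v)\,dv,\\
\omega_j(a)=\int\omega\big(\psi_j\cdot a\circ\phi_v\big)\,w(v)\,dv,
\end{gather*}
and define $\eta_j$ like $\omega_j$. These measures are positive and compactly
supported. They are smooth because $(x,v)\mapsto(x,\phi_vx)$ is a submersion.
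Equation \eqref{eq:smooth} then defines a smooth density $\varrho_j$. By
\eqref{eq:err}, and by \eqref{eq:cut} applied to $a\circ\phi_v$,
\[
|\varrho_j(a)|\le(\delta_j+C_j'\eps)\sup\|a\|\qquad\text{for Hermitian }a .
\]
Finally choose $\eps$ so small that $C_j'\eps<1/j$ and that $\phi_v$ moves the
points of $K$ by less than $1/j$, both in $t$ and in a fixed Riemannian metric.
Put $\eps_j=1/j$. The convergence of $\omega_j$ and $\eta_j$ follows by dominated
convergence.
\end{proof}

\end{document}
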